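\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[$(\OO(V\oplus F),\OO(V))$ is a derived Gelfand pair]
{$(\OO(V\oplus F),\OO(V))$ is a derived Gelfand pair\\
over a non-archimedean local field $F$}
\author{Claude}
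\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field in which $2\neq0$, let $W$ be a
quadratic space over $F$, and let $V$ be the orthogonal complement of a unit
vector. Aizenbud, Gourevitch and Sayag proved that
$\dim\Hom_{\OO(V)}(\pi,\C)\le1$ for every irreducible representation $\pi$ of
$\OO(W)$.

We prove that the same bound holds for all the Ext groups taken together:
$\sum_{i\ge0}\dim\Ext^i_{\OO(V)}(\pi,\xi)\le1$ for every irreducible $\pi$ and
every character $\xi$ of $\OO(V)$. In particular, the higher Ext groups of a
distinguished representation vanish.

We also show that this bound fails for special orthogonal groups and over
archimedean fields. If $\xi$ is replaced by an arbitrary irreducible
representation, then already $\Ext^1$ can have arbitrarily large dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

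Throughout, $F$ is a non-archimedean local field whose characteristic is not
$2$. The residue characteristic is arbitrary.

Let $(W,Q)$ be a non-degenerate quadratic space over $F$, let $e\in W$ satisfy
$Q(e)=1$, and put $V=e^\perp$. Representations are smooth and complex, and Ext
groups are taken in the smooth category. By \cite[Theorem B]{AGS}, the space
$\Hom_{\OO(V)}(\pi,\C)$ has dimension at most one for every irreducible
representation $\pi$ of $\OO(W)$. Our main result strengthens this as follows.

\begin{theorem*}[A]
Let $\pi$ be an irreducible representation of $\OO(W)$ and let $\xi$ be a
character of $\OO(V)$. Then
$$\sum_{i\ge0}\dim\Ext^i_{\OO(V)}(\pi,\xi)\le1 .$$
\end{theorem*}

Thus at most one of the Ext groups is non-zero. If
$\Hom_{\OO(V)}(\pi,\xi)\ne0$, then all the higher ones vanish. The
Euler--Poincar\'e characteristic is $0$, $1$ or $-1$, and it is $0$ only if
every Ext group is zero.

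In degree zero one may replace $\xi$ by any irreducible representation of
$\OO(V)$ \cite{AGRS,Mez}, and $F$ by an archimedean field \cite{AGS,SZ}. It is
natural to hope for the same in Theorem \textbf{A}. The next theorem shows that
both extensions are false, and that the higher groups do occur.

\begin{theorem*}[B]
\leavevmode
\begin{enumerate}
\item If $i\ge0$ is smaller than the Witt index of $W$, then
$\Ext^i_{\OO(V)}(\pi,\C)\ne0$ for some irreducible $\pi$.
\item For every $k\ge0$ there are a space $W$ of dimension $3k+1$ and
irreducible representations $\pi$ of $\OO(W)$ and $\sigma$ of $\OO(V)$ with
$\dim\Ext^i_{\OO(V)}(\pi,\sigma)=\binom ki$ for all $i$.
\item If $\pi$ is an irreducible representation of $\SO(W)$, then
$\sum_i\dim\Ext^i_{\SO(V)}(\pi,\C)\le2$. Equality occurs for some $W$ and $\pi$.
\item The analogue of Theorem \textbf{A} for continuous cohomology fails over
$\R$ and over $\C$.
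\end{enumerate}
\end{theorem*}

The proof of Theorem \textbf{A} realizes the groups in question as Whittaker
spaces of the higher theta lifts of $\pi$ to $\SL_2$ or its double cover. We
then bound the cuspidal and the non-cuspidal parts of these lifts separately.

\begin{remark}\rm
The study of Ext branching laws was initiated by Prasad \cite{Pra,Pra2}. Finite
dimensionality for spherical pairs is treated in \cite{AS}. Higher Ext groups
are known to vanish for generic and for standard representations of
$(\GL_{n+1},\GL_n)$ \cite{CS,Cha}, and for tempered representations of
Gan--Gross--Prasad pairs \cite{Che}. For two symmetric spaces of general linear
groups they are computed in \cite{Yan} when $\pi$ is a discrete series. Theorem
\textbf{A} makes no assumption on $\pi$. Its closest model is Casselman's
theorem on the cohomology of an irreducible representation, recalled in Theorem
\ref{Cas}.

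Two of our starting points are known. The Weil representation is used to study
$\OO(W)/\OO(V)$ in \cite{GG}, among other places, and higher theta lifts were
introduced in \cite{APS}.
\end{remark}

\section{From the Weil representation to Ext groups}\label{reduction}

In this section we state two theorems and deduce Theorem \textbf{A} from them.
They are proved in Sections \ref{cuspidal} and \ref{jacquet}.

\subsection{Notation}

For an $l$-group $L$, let $H_i(L,-)$ be the derived functors of coinvariants,
and let $H_*$ be their direct sum. The space $\Ext^i_L(M,N^\vee)$ is dual to
$H_i(L,M\otimes N)$. For representations $\sigma,\pi$ of an orthogonal group $L$
put
$$T_i(\sigma,\pi)=H_i(L,\sigma\otimes\pi),\qquad
h(\sigma,\pi)=\sum_i\dim T_i(\sigma,\pi).$$
Irreducible representations of $L$ are isomorphic to their contragredients
\cite[Ch.~4]{MVW}. So for irreducible $\pi$ the dual of $T_i(\sigma,\pi)$ is
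$\Ext^i_L(\sigma,\pi)$. If $\sigma$ is irreducible too, these spaces vanish
unless $\sigma$ and $\pi$ have the same cuspidal support. Here \emph{cuspidal}
means that the Jacquet modules along all non-zero isotropic subspaces vanish.
In particular the split group $\OO(1,1)$ has no cuspidal representations.

Put $G=\OO(W)$, $H=\OO(V)$ and
$$m=\dim W,\qquad c=\tfrac12(m-4),\qquad
b=\tfrac12\dim(\text{anisotropic kernel of }W).$$
Suppose that $W$ is isotropic. The stabilizer of an isotropic line has Levi
subgroup $F^\times\times G'$, where $G'=\OO(W')$ and $\dim W'=m-2$. We write
$\chi\rtimes\sigma$ for normalized induction and $r$ for the normalized Jacquet
functor. For $\pi$ of finite length, $D_\chi\pi$ is the generalized
$\chi$-eigenspace of $F^\times$ in $r\pi$, and $D^2_\chi=D_\chi D_\chi$. We put
$\nu=|\cdot|$ and often write $x$ for the character $\nu^x$.

The trivial representation of $G'$ has cuspidal support $(-c,\dots,-b;\one)$,
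where the list is empty if $c<b$. An irreducible representation $\pi$ of $G$ is
\emph{of type $\chi$} if its cuspidal support is $(\chi,-c,\dots,-b;\one)$. This
determines $\chi$ up to inversion. Put
$$E_\chi=H_*(G',D_\chi\pi).$$
This is a finite dimensional graded representation of $F^\times$. It vanishes
unless $\pi$ is of type $\chi$.

\subsection{The Weil representation}

Fix a non-trivial character $\psi$ of $F$. Let $S$ be $\SL_2(F)$ if $m$ is even,
and its metaplectic double cover if $m$ is odd. The Weil representation $\omega$
of $G\times S$ acts on $\cS(W)$. The group $G$ acts linearly, the upper
unipotent group $N\cong F$ acts by multiplication by $\psi(uQ(w))$, and the
torus sends $f(w)$ to $\eta(t)|t|^{m/2}f(tw)$. Here $\eta$ is a fixed unitary
character, equal to the discriminant character $\chi_W$ when $m$ is even. Hence
\begin{equation}\label{omega}
\omega_{N,\psi}=\cS(X),\qquad \omega_N=\cS(C\cup\{0\}),
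\end{equation}
where $X=\{Q=1\}=G/H$ and $C$ is the set of non-zero isotropic vectors.

Let $I(\chi)$ be the principal series of $S$ induced from $\eta\chi$. We use the
following standard facts (see \cite{Gel} for odd $m$). The Jacquet module of
$I(\chi)$ has constituents $\eta\chi$ and $\eta\chi^{-1}$, and
$\dim I(\chi)_{N,\psi}=1$. The representations $I(\chi^{\pm1})$ have the same
constituents. They are reducible exactly in the following cases:
\begin{itemize}
\item $m$ is odd and $\chi^2=\nu^{\pm1}$;
\item $m$ is even and $\chi\chi_W=\nu^{\pm1}$;
\item $m$ is even and $\chi\chi_W$ has order two.
\end{itemize}
In these cases there are two non-isomorphic constituents, each with a one
dimensional Jacquet module.

We also use Kudla's theorem (\cite{Kud}, \cite[Ch.~3, IV]{MVW}). The full theta
lift of an irreducible cuspidal representation of either member of the pair is
zero or irreducible. Let $\tau$ be an irreducible cuspidal representation of $S$
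whose lift $\theta_W(\tau)$ is non-zero. Let $W_0$ be the smallest space in the
Witt tower of $W$ to which $\tau$ has a non-zero lift. Then
$\pi_0=\theta_{W_0}(\tau)$ is cuspidal. If $W\ne W_0$, then
$\theta_{W'}(\tau)\neq0$ and
\begin{equation}\label{Kudla}
r\,\theta_W(\tau)=\nu^{-c}\otimes\theta_{W'}(\tau).
\end{equation}

\subsection{The reduction}

\begin{theorem}\label{ThmCusp}
Let $\tau$ be an irreducible cuspidal representation of $S$ with
$\tau_{N,\psi}\ne0$. Then $h(\theta_W(\tau),\pi)\le1$ for every irreducible
representation $\pi$ of $G$.
\end{theorem}

\begin{theorem}\label{ThmJac}
Let $W$ be isotropic with $m\ge4$, and let $\pi$ be irreducible of type $\chi$.
\begin{enumerate}
\item Suppose $\chi^2\ne1$. Then $\dim E_\chi\le1$ or
$\dim E_{\chi^{-1}}\le1$. Both inequalities hold in each of the following cases:
\begin{enumerate}
\item neither $\chi$ nor $\chi^{-1}$ is among $\nu^b,\nu^{b+1},\dots,\nu^c$;
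\item $b=\frac12$ and $\chi=\nu^{\pm1/2}$;
\item $b=0$ and $\chi=\nu^{\pm1}$.
\end{enumerate}
\item Suppose $\chi^2=1$. Then $\dim E_\chi\le2$. If equality holds and
$(b,\chi)\ne(0,1)$, then $E_\chi$ lies in a single degree and $F^\times$ does not
act on it by scalars.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \textbf{A}]
\emph{Step 1: preliminary cases.} If $V$ is anisotropic, then $H$ is compact, so
the higher Ext groups vanish and the claim is \cite{AGRS,Mez}. Assume that $V$
is isotropic. The commutator subgroup of $H$ is then the common kernel of the
determinant and the spinor norm \cite[\S55]{OM}. So $\xi$ extends to $G$, and by
twisting $\pi$ we may take $\xi=1$. We must show that $\dim H_*(H,\pi)\le1$.

Let $m=3$. Then $H=F^\times\rtimes\Z/2$ and $G=\PGL_2(F)\times\{\pm1\}$. The
homology of $F^\times$ vanishes in degrees above one, and
$H_1(F^\times,\pi)=\pi^{F^\times}$. If this space is zero, we apply \cite{AGS}.
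Otherwise $\pi$ has a vector fixed by $\SL_2(F)$, so it is a character, and we
apply Theorem \ref{Cas}.

Let $m=4$, let $W$ be split, and let $\pi$ be of type $\nu$. Then
$$\SO(W)=\{(g,g')\in\GL_2(F)^2:\det g=\det g'\}/F^\times .$$
The group $H$ is generated by the diagonal $\PGL_2(F)$ and an element that
exchanges the two factors. The restriction of $\pi$ to $\SO(W)$ is $\one$, or
$\St\boxtimes\St$, or $(\St\boxtimes\one)\oplus(\one\boxtimes\St)$. So
$H_*(H,\pi)$ is a quotient of the homology of $\PGL_2(F)$ with coefficients in
$\one$, $\St\otimes\St$ or $\St$, respectively. Each of these is one
dimensional. We exclude these two cases from now on.

\emph{Step 2: higher theta lifts.} Put $\Theta_i=H_i(G,\omega\otimes\pi)$. This
is a smooth representation of $S$. The Jacquet and Whittaker functors of $S$ are
exact, so they commute with $H_i(G,-)$. By \eqref{omega} and Shapiro's lemma,
$$(\Theta_i)_{N,\psi}=H_i(H,\pi).$$
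In the same way, $0\to\cS(C)\to\omega_N\to\C\to0$ gives a long exact sequence
for the normalized Jacquet modules:
\begin{equation}\label{LES}
\cdots\to\eta\otimes H_i(G',r\pi)\to r\Theta_i\to
\eta\nu^{c+1}\otimes H_i(G,\pi)\to\cdots
\end{equation}
Note that $H_*(G,\pi)=0$ unless $\pi$ is of type $\nu^{c+1}$.

\emph{Step 3: the cuspidal part.} The cuspidal part of $\Theta_*$ is
$\bigoplus_\tau\tau\otimes T_*(\theta_W(\tau),\pi)$. Suppose that some $\tau$
contributes. By \eqref{Kudla}, the cuspidal support of $\pi$ ends with
$\pi_0=\theta_{W_0}(\tau)$. The full lift of $\pi_0$ to $S$ is irreducible, so
it equals $\tau$. Hence no other cuspidal representation contributes.

Moreover, $\pi_0$ is not the trivial representation of an anisotropic group.
Indeed, evaluation at $0$ is a non-zero $N$-invariant functional on the lift of
that representation. So $\pi$ is of no type $\chi$. By \eqref{LES}, $\Theta_*$
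is cuspidal, and therefore
$$H_*(H,\pi)=\tau_{N,\psi}\otimes T_*(\theta_W(\tau),\pi).$$
The representation $\tau_{N,\psi}\otimes\theta_W(\tau)$ is a direct summand of
$\cS(X)$, so $\dim\tau_{N,\psi}\le1$ by \cite{AGS}. Theorem \ref{ThmCusp} finishes
this case.

\emph{Step 4: the non-cuspidal part.} Now assume that $\Theta_*$ is non-zero and
has no cuspidal part. By \eqref{LES}, $\pi$ is of some type $\chi$, and
$\Theta_*$ has finite length, with all its constituents in $I(\chi)$. Let $\mu$
be the multiplicity in $\Theta_*$ of the $\psi$-generic constituent of $I(\chi)$.
Then $\dim H_*(H,\pi)=\mu$. For $\chi'\ne\nu^{c+1}$, the generalized
$\eta\chi'$-eigenspace of $r\Theta_*$ is $\eta\otimes E_{\chi'}$.

If $\chi=\nu^{\pm(c+1)}$, then $I(\chi)$ is irreducible, because of the
exclusions in Step 1. So $\mu=\dim E_{-c-1}\le1$ by Theorem \ref{ThmJac}(1a).

Take any other $\chi$ with $\chi^2\neq1$. If $I(\chi)$ is irreducible, then
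$\mu=\dim E_\chi=\dim E_{\chi^{-1}}$, so $\mu\le1$. If it is reducible, then
$\mu$ is one of these two dimensions, and one of (1a), (1b), (1c) applies. (For
even $m$, recall that $\chi_W=1$ exactly when $b$ is $0$ or $2$.)

Finally let $\chi^2=1$. If $I(\chi)$ is irreducible, then
$2\mu=\dim E_\chi\le2$. Otherwise $m$ is even, $(b,\chi)\ne(0,1)$, and
$I(\chi)=\tau\oplus\tau'$ with $\tau$ generic. If $\mu>1$, then Theorem
\ref{ThmJac}(2) shows that some $\Theta_i$ is a non-split extension of $\tau$ by
itself. But
$\Ext^1_S(\tau,\tau\oplus\tau')=\Ext^1_{F^\times}(r\tau,\eta\chi)$ is one
dimensional. Also $\Ext^1_S(\tau,\tau')\ne0$ by \cite{SS,NP}, since $\tau'$ is
the Aubert dual of $\tau$. Hence $\Ext^1_S(\tau,\tau)=0$, a contradiction.
\end{proof}

\section{Basic results on Jacquet modules and homology}

\subsection{Words}\label{words}

Suppose that the constituents of $\pi$ have cuspidal support
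$(\chi_1,\dots,\chi_n;\pi_0)$, where the $\chi_j$ are characters of $F^\times$.
The constituents of the corresponding cuspidal Jacquet module of $\pi$ have the
form $y_1\otimes\dots\otimes y_n\otimes\pi_0$. We call the sequences
$(y_1,\dots,y_n)$, counted with multiplicity, the \emph{words} of $\pi$, and we
write the letters additively. Words for $\GL_k$ are defined in the same way.

We use the geometric lemma in the form given in \cite{Tad,MT}. The words of
$\kappa\rtimes\sigma$ are the shuffles of the three sequences
\begin{equation}\label{shuffle}
(y_1,\dots,y_j),\qquad(-y_k,\dots,-y_{j+1}),\qquad w,
\end{equation}
where $(y_1,\dots,y_k)$ is a word of $\kappa$, $0\le j\le k$, and $w$ is a word
of $\sigma$. In the Grothendieck group,
\begin{equation}\label{geom}
r(\chi\rtimes\sigma)=\chi\otimes\sigma+\chi^{-1}\otimes\sigma+
\sum\chi'\otimes(\chi\rtimes\sigma'),
\end{equation}
where $\chi'\otimes\sigma'$ runs over the constituents of $r\sigma$.

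Two further facts follow from exactness and transitivity.
\begin{itemize}
\item Let $\pi$ be irreducible, and choose some of the $\chi_j$, with any signs.
Then $\pi$ is a subquotient of $\kappa\rtimes\pi'$, where $\kappa$ is irreducible
with the chosen support and $\pi'$ is irreducible with the remaining support.
\item The set of words of a representation is stable under exchanging adjacent
letters $x,y$ with $x-y\ne\pm1$. It is also stable under changing the sign of a
last letter $x$ for which $x\rtimes\pi_0$ is irreducible.
\end{itemize}

The next lemma is of a standard kind; compare \cite{Jan}.

\begin{lemma}\label{deriv}
Let $\pi$ be irreducible and suppose that $D=D_\chi\pi$ is non-zero.
\begin{enumerate}
\item Suppose $D_\chi D=0$. If $\chi^2\ne1$, then $D$ is irreducible. If
$\chi^2=1$, then $D$ is irreducible or is a non-split self-extension of an
irreducible representation of $F^\times\times G'$.
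\item Suppose $D_\chi D\ne0$. Then $D_\chi\sigma\ne0$ for every irreducible
$G'$-subrepresentation or quotient $\sigma$ of $D$.
\item If $\chi^2\neq1$, and $\sigma$ is irreducible with $D_\chi\sigma=0$, then
$\chi\rtimes\sigma$ has a unique irreducible subrepresentation.
\end{enumerate}
Moreover, $D^\vee\cong D$ as representations of $G'$.
\end{lemma}

\begin{proof}
The last claim follows from $\pi^\vee\cong\pi$ and Casselman's pairing. Indeed,
the opposite parabolic subgroup is conjugate to the given one by an element that
inverts $F^\times$ and centralizes $G'$.

Each irreducible quotient $\sigma$ of $D$ gives an embedding
$\pi\hookrightarrow\chi\rtimes\sigma$. If $D_\chi\sigma=0$, then by
\eqref{geom} the representation $D_\chi(\chi\rtimes\sigma)$ consists of one copy
of $\sigma$ if $\chi^2\neq1$, and of two if $\chi^2=1$. This proves (2) for
quotients, and hence for subrepresentations by duality. It also proves (1): a
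split extension would give
$\pi\oplus\pi\hookrightarrow\chi\rtimes\sigma$, and hence four copies of
$\sigma$. For (3), note that $D_\chi$ is non-zero on every non-zero
subrepresentation of $\chi\rtimes\sigma$.
\end{proof}

\subsection{Homology and duality}

Shapiro's lemma gives
$$T_*(\chi\rtimes\sigma,\pi)=
H_*(F^\times\times G',\ \chi\otimes\sigma\otimes D_{\chi^{-1}}\pi).$$
In particular, if $D_{\chi^{-1}}\pi=\chi^{-1}\otimes\pi'$, then
\begin{equation}\label{Shapiro}
T_i(\chi\rtimes\sigma,\pi)\cong T_i(\sigma,\pi')\oplus T_{i-1}(\sigma,\pi').
\end{equation}

Consider a connected semisimple group with relative simple roots $\Delta$. Its
irreducible representations with the cuspidal support of $\one$ are the
generalized Steinberg representations $S_I$, $I\subset\Delta$, indexed so that
$S_\emptyset=\one$. The space $\Ext^i(S_I,S_J)$ is one dimensional if $i$ is the
size of the symmetric difference $I\triangle J$, and is zero otherwise. This is
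due to Casselman for $I=\emptyset$ \cite[Ch.~X]{BW}, and is proved in general in
\cite{Orl}. We need the following form.

\begin{theorem}\label{Cas}
Let $\sigma$ be an irreducible representation of an orthogonal group $\OO(U)$.
Then $\dim H_*(\OO(U),\sigma)\le1$. If $\sigma$ has the cuspidal support of
$\one$, then $\Ext^1(\sigma,\sigma)=0$. If moreover $\dim U\ge3$, then
$H_*(\SO(U),\sigma)$ is non-zero and lies in a single degree.
\end{theorem}

\begin{proof}
The anisotropic case is clear. For a hyperbolic plane, only $\one$ and $\det$
have homology. It is one dimensional, in degree $0$ and $1$ respectively.
Otherwise we may assume that $\sigma$ has the cuspidal support of $\one$. Then
$\sigma|_{\SO(U)}$ is $S_I$, or $\sigma$ is induced from $S_I$ and restricts to
$S_I\oplus S_J$, where $|I|=|J|$ and $|I\triangle J|=2$. All the claims follow.
\end{proof}

\begin{theorem}[Duality]\label{dual}
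Let $\sigma,\pi$ be irreducible representations of $G$ with cuspidal support
$(\chi_1,\dots,\chi_n;\pi_0)$, where $\pi_0$ lives on a non-zero space. There is
an irreducible representation $\hat\pi$ with the same cuspidal support such that
$$\dim T_i(\sigma,\pi)=\dim T_{n-i}(\sigma,\hat\pi)\qquad\text{for all }i\in\Z .$$
The map $\pi\mapsto\hat\pi$ is an involution. The words of $\hat\pi$ are those
of $\pi$ with all signs changed.
\end{theorem}

For connected groups this is the duality of Schneider and Stuhler
\cite{SS,NP}, together with the properties of the Aubert involution \cite{Aub}.
For $G$ one takes $\hat\pi=\Ext^n_G(\pi,\cS(G))$. The statement carries over
because $\mathrm{RHom}_G(-,\cS(G))$ is a duality that commutes with restriction
to $\SO(W)$.

\subsection{Invariant distributions in higher degrees}

The $H\times H$-invariant distributions on $G$ studied in \cite{AGS} form the
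dual of $H_0(G,\cS(X\times X))$. The higher groups vanish.

\begin{proposition}\label{acyclic}
$H_i(G,\cS(X\times X))=0$ for $i>0$.
\end{proposition}

\begin{proof}
This group equals $H_i(H,\cS(X))$. The $e$-coordinate $X\to F$ makes it a
non-degenerate $\cS(F)$-module. Taking stalks is exact, so its stalk at $t$ is
$H_i(H,\cS(X_t))$, where $X_t=\{v\in V:Q(v)=1-t^2\}$. By Witt's theorem, $X_t$
has at most two $H$-orbits. Each stabilizer is unimodular, and is an orthogonal
group or the extension of one by a vector group. Such a group has no higher
homology with trivial coefficients, by Theorem \ref{Cas}. By Shapiro's lemma all
the stalks vanish.
\end{proof}

\subsection{Representations with the cuspidal support of $\one$}\label{cubes}

Let $L$ be a split semisimple group with Weyl group $\mathcal W$ and simple
roots $\Delta$. Let $\lambda$ be the exponent of the trivial representation. It
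is regular. For $w\in\mathcal W$ put $I(w)=\{\alpha\in\Delta:w\alpha<0\}$.

Let $D$ be a representation of finite length whose constituents have the
cuspidal support of $\one$. Let $D_w$ be the generalized $w\lambda$-eigenspace
of its Jacquet module along the Borel subgroup. The completed local ring at
$\lambda$ of the torus of unramified characters is
$R=\C[[t_\alpha:\alpha\in\Delta]]$, where $t_\alpha$ is a local equation for the
locus on which $\alpha^\vee$ takes the same value as at $\lambda$. The ring $R$
acts on $D_w$ through $w$. The following description refines Rodier's
\cite{Rod}.

\begin{lemma}\label{cube}
As an $R$-module, $D_w$ depends only on $I=I(w)$; denote it by $D_I$. The
category of such representations $D$ is equivalent to the category of families
of finite length $R$-modules $(D_I)_{I\subset\Delta}$ with $R$-linear maps
$$u_\alpha:D_I\to D_{I\cup\{\alpha\}},\qquad
v_\alpha:D_{I\cup\{\alpha\}}\to D_I\qquad(\alpha\notin I).$$
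Here maps with different indices commute, and both $u_\alpha v_\alpha$ and
$v_\alpha u_\alpha$ equal $t_\alpha$. The space $\Ext^*_L(\one,D)$ is the
cohomology of the cube complex $(\bigoplus_ID_I,\sum_\alpha\pm u_\alpha)$.
\end{lemma}

\begin{proof}
By \cite{Bor} we may work with modules over the Iwahori--Hecke algebra. Let
$\cH$ be its completion at the central character of $\one$. This does not change
Ext groups between finite dimensional modules with this central character. The
center of $\cH$ is $R$, and $\cH$ contains the idempotents $e_w$ that project
onto the $D_w$.

Since $\lambda$ is regular, the normalized intertwining elements $\varphi_s$ of
\cite[\S5]{Lus} lie in $\cH$. They satisfy the braid relations. The element
$\varphi_s^2e_w$ is $t_\alpha e_w$ times a unit if $w^{-1}\alpha_s=\pm\alpha$
with $\alpha\in\Delta$, and is $e_w$ times a unit otherwise. The $R$-module
$e_y\cH e_w$ is free on the product $\varphi_{y,w}$ taken along a reduced
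expression of $yw^{-1}$. Up to a unit we therefore have
$$\varphi_{y,w}\,\varphi_{w,1}=
\prod_{\alpha\in I(w)\setminus I(y)}t_\alpha\cdot\varphi_{y,1}.$$
So the action on $\cH e_1$ identifies $\cH$ with the algebra of matrices over
$R$ whose $(y,w)$ entry is divisible by
$\prod_{\alpha\in I(w)\setminus I(y)}t_\alpha$. This algebra is Morita
equivalent to the completed tensor product over $\alpha\in\Delta$ of the algebras
$$\begin{pmatrix}\C[[t_\alpha]]&t_\alpha\C[[t_\alpha]]\\
\C[[t_\alpha]]&\C[[t_\alpha]]\end{pmatrix}.$$
This gives the equivalence. For each factor, the cokernel of the inclusion of
the second column in the first is simple. The tensor product of these two-term
projective resolutions resolves $\one$, and gives the stated complex.
\end{proof}

The simple module supported at the vertex $I$ is $S_I$. For a split special
orthogonal group, the $w\lambda$ are the words, and we use the usual coordinates
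$\epsilon_j$ for the roots. If the first letter of $w\lambda$ is $\pm\lambda_j$,
then $w\epsilon_j=\pm\epsilon_1$. This has the following consequence.

\begin{itemize}
\item[$(*)$] Divide the simple roots that involve $\epsilon_j$ into two classes,
according to the sign of the coefficient of $\epsilon_j$. If $w\lambda$ begins
with $\pm\lambda_j$, then $I(w)$ contains one class and is disjoint from the
other.
\end{itemize}

\section{Proof of Theorem \ref{ThmCusp}}\label{cuspidal}

We may assume that $\sigma=\theta_W(\tau)$ is non-zero. Let $W_0$ and $\pi_0$ be
as in Kudla's theorem, and put
$$n=\tfrac12(m-\dim W_0),\qquad a=\tfrac12\dim W_0-1 .$$
Since $W_0\ne0$, we have $a\in\{-\frac12,0,\frac12,1,\dots\}$. Also $c=a+n-1$.
By \eqref{Kudla}, $\sigma$ has the single word
$$(-c,\,1-c,\,\dots,\,-a).$$
We argue by induction on $n$, and may assume that $\pi$ has the cuspidal support
of $\sigma$. For $n=0$ the claim is clear, since $\pi_0$ is projective. For
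$n\geq 1$ put $\sigma'=\theta_{W'}(\tau)$ and $J=c\rtimes\sigma'$. Then $\sigma$
embeds in $J^\vee=(-c)\rtimes\sigma'$, so it is a quotient of $J$.

The case $n=1$ shows that $a\rtimes\pi_0$ is reducible. By the uniqueness of the
cuspidal reducibility point (\cite{Sil}; see also \cite{MT}), $x\rtimes\pi_0$ is
irreducible for real $x\ne\pm a$.

Since $\tau_{N,\psi}\ne0$, the representation $\sigma$ is a direct summand of
$\cS(X)$. Proposition \ref{acyclic} gives
\begin{equation}\label{rigid}
T_i(\sigma,\sigma)=0\quad(i>0),\qquad\text{so}\quad h(\sigma,\sigma)=1 .
\end{equation}
The same holds for $\sigma'$.

\subsection{Two lemmas}

\begin{lemma}\label{oneside}
If $n\ge1$ and $(n,a)\ne(1,0)$, then at least one of $D_c\pi$ and $D_{-c}\pi$ is
zero.
\end{lemma}

\begin{proof}
If $n=1$, then $\pi$ is one of the two constituents of $J$, each of which has a
single word. Let $n\ge2$, so that $c>0$. Then $\pi$ is a subquotient of
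$\kappa\rtimes\pi'$, where $\kappa$ has the single word $(c,c-1)$ or $(c-1,c)$,
and $\pm c$ is not a letter of $\pi'$. By \eqref{shuffle}, no word begins with
$-c$ in the first case, and none begins with $c$ in the second.
\end{proof}

\begin{lemma}\label{gysin}
Suppose that there are exact sequences
$$0\to B\to J_1\to A\to0,\qquad 0\to A\to J_2\to B\to0 .$$
Suppose that $T_*(J_2,\pi)=0$, and that for some $j$ the space $T_i(J_1,\pi)$ is
zero for $i\ne j,j+1$ and at most one dimensional for $i=j$. Then $h(A,\pi)\le1$
and $h(B,\pi)\le1$.
\end{lemma}

\begin{proof}
We omit $\pi$ from the notation. The second sequence gives
$T_i(B)\cong T_{i-1}(A)$. The first then gives exact sequences
$$T_i(J_1)\to T_i(A)\to T_{i-2}(A),\qquad
T_{i+2}(A)\to T_i(A)\to T_{i+1}(J_1).$$
Only finitely many $T_i(A)$ are non-zero. By the left sequence, the lowest degree
that occurs is at least $j$. By the right one, the highest is at most $j$. So
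$T_*(A)=T_j(A)$, and this is a quotient of $T_j(J_1)$.
\end{proof}

\subsection{The general step}

Assume that $n=1$ and $a\ne0$, or that $n\ge2$ and $c+a\ge2$.

We claim that $J$ has length two. This is clear for $n=1$. For $n\ge2$, the words
of $J$ are the $2n$ distinct words obtained by inserting $c$ or $-c$ into the word
of $\sigma'$. Start with $c$ in the first place. By the rules of \S\ref{words} we
can move it to the last place, since $c+a\ge2$. We can then change its sign, and
move $-c$ back as far as the second place. So these $2n-1$ words belong to one
constituent $\sigma^\sharp$. The remaining word is that of $\sigma$, which proves
the claim.

We obtain exact sequences
$$0\to\sigma^\sharp\to J\to\sigma\to0,\qquad
0\to\sigma\to J^\vee\to\sigma^\sharp\to0 .$$
The letter $\pm c$ occurs only once in the cuspidal support. By Lemmas
\ref{deriv} and \ref{oneside}, one of $D_{\pm c}\pi$ is zero and the other is
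zero or irreducible. By \eqref{Shapiro} and the induction hypothesis, Lemma
\ref{gysin} applies with $(A,B)=(\sigma,\sigma^\sharp)$ or with
$(A,B)=(\sigma^\sharp,\sigma)$. Hence $h(\sigma,\pi)\le1$.

\subsection{The remaining cases}

These are $(n,a)=(1,0)$, $(2,0)$, $(2,-\frac12)$ and $(3,-\frac12)$.

If $(n,a)=(1,0)$, then $J$ is unitary, so $J=\sigma\oplus\sigma^\sharp$ and $\pi$
is one of the summands. We have $h(J,\sigma)=2$ by \eqref{Shapiro}, and
$h(\sigma,\sigma)=1$ by \eqref{rigid}. Hence
$h(\sigma,\sigma^\sharp)=h(\sigma^\sharp,\sigma)=1$.

Consider the other three cases. Let $Y$ be the kernel of $J\to\sigma$. By
\eqref{geom}, $D_{-c}J=\sigma'$, so $D_{-c}Y=0$. The representation $J$ is
multiplicity free. For $(2,0)$ and $(3,-\frac12)$ this holds because its words
are distinct. For $(2,-\frac12)$ the only repeated word is $(\frac12,\frac12)$,
which occurs twice. Both copies lie in one constituent, since
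$\nu^{1/2}\times\nu^{1/2}$ is irreducible.

If $\pi$ is $\sigma$ or $\hat\sigma$, then $h(\sigma,\pi)=1$ by \eqref{rigid} and
Theorem \ref{dual}. Assume that it is neither. Then $T_i(\sigma,\pi)=0$ unless
$0<i<n$. By Lemma \ref{oneside} and Theorem \ref{dual} we may replace $\pi$ by
$\hat\pi$ if necessary, and assume that $D_{-c}\pi=0$. Then $T_*(J,\pi)=0$, so
\begin{equation}\label{T1}
\dim T_1(\sigma,\pi)=\dim\Hom_G(Y,\pi)\le1 .
\end{equation}
This finishes the two cases with $n=2$.

Let $(n,a)=(3,-\frac12)$, so that $c=\frac32$ and $\sigma'$ has the word
$(-\frac12,\frac12)$. We have $\dim T_2(\sigma,\pi)=\dim T_1(\sigma,\hat\pi)$.
There are two possibilities for $\hat\pi$.
\begin{itemize}
\item $D_{-c}\hat\pi=0$. Then \eqref{T1} holds for $\hat\pi$ as well.
\item $D_{-c}\hat\pi=\nu^{-c}\otimes\pi_1$ with $\pi_1$ irreducible. Then
$\pi_1\not\cong\sigma'$, by Lemma \ref{deriv}(3) and because
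$\hat\pi\not\cong\sigma$. Also $T_0(Y,\hat\pi)=0$, since $D_{-c}Y=0$. So
$T_1(\sigma,\hat\pi)$ is a quotient of
$T_1(J,\hat\pi)\cong T_1(\sigma',\pi_1)$.
\end{itemize}
In both cases $\dim T_1(\sigma,\hat\pi)\le1$, in the second by induction. It
remains to show that $T_1(\sigma,\pi)$ and $T_1(\sigma,\hat\pi)$ are not both
non-zero.

Suppose that $T_1(\sigma,\pi)\ne0$. Then $\pi$ is a constituent of $Y$. So
deleting $\pm\frac32$ from any word of $\pi$ leaves $(-\frac12,\frac12)$, and
deleting it from any word of $\hat\pi$ leaves $(\frac12,-\frac12)$. Hence
$\hat\pi$ is not a constituent of $Y$, and in the first case
$T_1(\sigma,\hat\pi)=0$.

In the second case, every word of $\hat\pi_1$ is $(-\frac12,\frac12)$. So
$\hat\pi_1$ embeds in $(-\frac12)\rtimes\sigma''$, where $\sigma''$ is the
constituent of $\frac12\rtimes\pi_0$ with the word $(\frac12)$. The same is true
of $\sigma'$. By Lemma \ref{deriv}(3), $\hat\pi_1\cong\sigma'$. Theorem
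\ref{dual} and \eqref{rigid} now give
$$\dim T_1(\sigma',\pi_1)=\dim T_1(\sigma',\sigma')=0 .$$
So $T_1(\sigma,\hat\pi)=0$ in this case too. \qed

\section{Proof of Theorem \ref{ThmJac}}\label{jacquet}

Put $D=D_\chi\pi$. Since $D$ is self-contragredient,
$\dim E_\chi=\dim\Ext^*_{G'}(\one,D)$. This is at most
$\dim\Ext^*_{\SO(W')}(\one,D)$.

\subsection{The case $D^2_\chi\pi=0$}\label{simple}

If $\chi^2\ne1$, then $\dim E_\chi\le1$ by Lemma \ref{deriv}(1) and Theorem
\ref{Cas}. If $\chi^2=1$, the same results give $\dim E_\chi\le2$.

Suppose that equality holds. Then $D$ is a non-split self-extension of some
$\chi\otimes\sigma$ with $H_*(G',\sigma)\ne0$. It splits over $G'$ by Theorem
\ref{Cas}. So $D=M\otimes\sigma$, where $M$ is a two dimensional representation
of $F^\times$ that is not semisimple. Hence $E_\chi=M\otimes H_*(G',\sigma)$ has
the required form.

If $D^2_\chi\pi\ne0$, then $\chi$ occurs twice in the cuspidal support, up to
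inversion. So $\chi=\nu^x$, where $|x|$ is one of $b,b+1,\dots,c$. We have
therefore proved (1a), and (2) for $(b,\chi)\ne(0,1)$.

\subsection{The first assertion of (1)}\label{double}

Let $x\ne0$ and $D_x^2\pi\ne0$. The only irreducible representation of $\GL_2$
with cuspidal support $(x,x)$ is $x\times x$. So $\pi$ embeds in
$\Pi=x\times x\rtimes\pi''$, where $\pi''$ is irreducible and has no letter
$\pm x$.

By \eqref{geom}, each of $D_x^2\Pi$ and $D^2_{-x}\Pi$ consists of two copies of
$\pi''$. By Frobenius reciprocity, every non-zero subrepresentation of $\Pi$
accounts for both copies in $D^2_x\Pi$. Hence $\pi$ is the only irreducible
subrepresentation of $\Pi$, and it occurs in $\Pi$ only once. Moreover,
\begin{equation}\label{D2}
D_x^2\pi=(\text{Jacquet module of }x\times x)\otimes\pi'' .
\end{equation}

Suppose that $D^2_{-x}\pi\ne0$ as well. Then $\pi$ embeds in
$(-x)\times(-x)\rtimes\pi''=\Pi^\vee$, so it is also a quotient of $\Pi$.
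Therefore $\Pi$ is irreducible, and so is $x\rtimes\pi''$. The latter has the
cuspidal support of the trivial representation of $G'$, and $\dim W'\ge3$. By
Theorem \ref{Cas}, its $\SO(W')$-homology has non-zero Euler characteristic. But
by Shapiro's lemma this Euler characteristic is zero, because the Levi subgroup
has a factor $F^\times$.

So one of $D^2_{\pm x}\pi$ vanishes, and \S\ref{simple} applies.

\subsection{Cases (1b) and (1c)}

By \S\ref{simple} we may assume that $D_x^2\pi\ne0$, where $\chi=\nu^x$. The
group $\SO(W')$ is then split and semisimple. Let $k$ be its rank. We describe
$D$ in terms of Lemma \ref{cube}.

Let $\sigma$ be a constituent of $D$ with $D_x\sigma\ne0$. By Lemma
\ref{deriv}(1) and \eqref{D2} we have $D_x\sigma=\pi''$. So $\sigma$ is the
unique irreducible subrepresentation of $x\rtimes\pi''$, and it occurs exactly
twice in $D$. By Lemma \ref{deriv}(2), it is the only irreducible
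subrepresentation or quotient of $D$, up to isomorphism.

The restriction of $\sigma$ to $\SO(W')$ is a single $S_{I_0}$. This is clear in
odd dimension. In case (1c), $G'$ acts on $\Delta$ by exchanging the roots
$\epsilon_{k-1}\pm\epsilon_k$, and by $(*)$ the set $I_0$ contains both or
neither.

Thus $\dim D_{I_0}=2$. The space $D_{I_0}$ generates $D$, and it meets every
non-zero $\SO(W')$-subrepresentation. Let $j$ be the index with
$|\lambda_j|=|x|$, and let $\Sigma$ be the set of simple roots that involve
$\epsilon_j$. We compute the action of $R$ on $D_{I_0}$ from \eqref{D2}, using a
word of $\sigma$ that begins with $x$. The Jacquet module of $x\times x$ is a
Jordan block of size two, and the relevant eigenspace for $\pi''$ is one
dimensional. So there is an operator $t\ne0$ on $D_{I_0}$ with $t^2=0$ such that
$t_\alpha$ acts by a non-zero multiple of $t$ for $\alpha\in\Sigma$, and by zero
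for $\alpha\notin\Sigma$.

For any vertex $I$, consider the maps $D_{I_0}\to D_I\to D_{I_0}$ along shortest
paths in the cube. The first is surjective and the second is injective, by the
two properties of $D_{I_0}$ just noted. Their composite is
$\prod_{\alpha\in I\triangle I_0}t_\alpha$. So $D_I$ is one dimensional if
$I=I_0\triangle\{\alpha\}$ with $\alpha\in\Sigma$, and it is zero for all other
$I\ne I_0$. The cube complex is therefore
$$\C^p\longrightarrow D_{I_0}\longrightarrow\C^q,\qquad
p=|\Sigma\cap I_0|,\quad q=|\Sigma\setminus I_0| .$$
If $p>0$, the first map has image $tD_{I_0}$. If $q>0$, the second has kernel
$tD_{I_0}$. So the cohomology has total dimension $p+q-2$ if $pq\neq0$, and
$p+q$ otherwise. By $(*)$ the possibilities are as follows.
$$\begin{array}{l|l|c|c}
\text{case}&\Sigma&\{p,q\}&\text{dimension}\\ \hline
\text{(1b), }k=1&\epsilon_1&\{0,1\}&1\\
\text{(1b), }k\ge2&\epsilon_{k-1}-\epsilon_k,\ \epsilon_k&\{1,1\}&0\\
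\text{(1c), }k=2&\epsilon_1\pm\epsilon_2&\{0,2\}&2\\
\text{(1c), }k\ge3&\epsilon_{k-2}-\epsilon_{k-1},\ \epsilon_{k-1}\pm\epsilon_k&\{1,2\}&1
\end{array}$$
Only the third line needs a further argument. There the $G'$-constituents of $D$
are $\sigma$, twice, and one representation induced from a generalized Steinberg
representation of $\SO(W')$. The latter has one dimensional homology. So
$\dim E_\chi$ is odd. Since it is at most $2$, it equals $1$.

\subsection{The case $(b,\chi)=(0,1)$}

By \S\ref{simple} we may assume that $D_0D\ne0$.

Suppose first that $m=4$. In the description of $\SO(W)$ given in Section
\ref{reduction}, $\pi$ restricts to $\rho\boxtimes\rho$, where $\rho$ is the
principal series of $\GL_2(F)$ induced from the trivial character. So
$D=\C[y_1,y_2]/(y_1^2,y_2^2)$. A uniformizer in $\SO(W')=F^\times$ acts by
$\exp(y_1-y_2)$, and a reflection acts by $\varepsilon$ times the exchange of
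$y_1$ and $y_2$, for some sign $\varepsilon$. The kernel and the cokernel of
$y_1-y_2$ are two dimensional, and the exchange acts trivially on both. The
reflection inverts $F^\times$, so it acts by $\varepsilon$ on
$H_0(F^\times,D)$ and by $-\varepsilon$ on $H_1(F^\times,D)$. Hence
$\dim E_\chi=2$.

Now let $m\ge6$, so that $\SO(W')$ has rank $k=c+1\ge2$. The representation
$\pi$ is a subquotient of $\kappa\rtimes\sigma_0$. Here $\kappa$ is an
irreducible representation of $\GL_k$ with cuspidal support $(0,1,\dots,c)$, and
$\sigma_0$ is the character $\one$ or $\det$ of $\OO(1,1)$. The words of
$\kappa$ have multiplicity one, and for each $i$ the letters $i$ and $i+1$ occur
in the same order in all of them. We draw two conclusions from \eqref{shuffle}.

First, for $i\ge1$, the letters $i$ and $i+1$ occur in this same order in
$(z_1,\dots,z_k,-z_k,\dots,-z_1)$, for every word $z$ of $D$. This order
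determines whether the corresponding simple root lies in $I(w)$, where
$z=w\lambda$. So $D$ is supported on four vertices
$$I_1,\quad I_1\cup\{\alpha_+\},\quad I_1\cup\{\alpha_-\},\quad
I_1\cup\{\alpha_+,\alpha_-\},\qquad
\alpha_\pm=\epsilon_{k-1}\pm\epsilon_k .$$

Second, a word of $\pi$ that begins with $(0,0)$ has multiplicity at most two.
Indeed, one of the two zeros comes from $\sigma_0$, which gives two choices. The
other zero is $y_1$ or $-y_k$ in \eqref{shuffle}, and the order of $0$ and $1$ in
$\kappa$ allows only one of these. The given word then determines $y$ and $j$.

By $(*)$, a word that begins with $0$ belongs to one of the two middle vertices.
These vertices are exchanged by $G'$, and $D_0D\ne0$. So the second conclusion
gives $\dim D_{I_1\cup\{\alpha_\pm\}}\le2$.

By Lemma \ref{deriv}(2), $D$ has no subrepresentation or quotient supported at
one of the two extreme vertices. So in the cube complex
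$$D_{I_1}\to D_{I_1\cup\{\alpha_+\}}\oplus D_{I_1\cup\{\alpha_-\}}\to
D_{I_1\cup\{\alpha_+,\alpha_-\}}$$
the first map is injective and the second is surjective. Hence
$\Ext^*_{G'}(\one,D)$ lies in the single degree $|I_1|+1$. The only
$G'$-constituent of $D$ with cohomology in this degree is the one induced from
$S_{I_1\cup\{\alpha_+\}}$. Its cohomology is one dimensional, and it occurs at
most twice in $D$. Therefore $\dim E_\chi\le2$. \qed

\section{Proof of Theorem {\bf B}}

In parts (1) and (2) we take $\chi$ to be a very general unramified character.
Then the induced representations below are irreducible, $\chi^2\notin\nu^{\Z}$,
and no element of $\chi^{\pm1}\nu^{\Z/2}$ occurs in the cuspidal support of the
representations chosen before $\chi$.

\begin{proof}[Proof of (1)]
The Witt index of $W'$ is at least $i$. So there is an irreducible representation
$\sigma$ of $G'$ with $H_i(G',\sigma)\ne0$. Indeed, if $\dim W'\geq3$, take a
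suitable constituent of the representation induced from $S_I$ with $|I|=i$.
Otherwise take $\one$ or $\det$. Put $\pi=\chi\rtimes\sigma$. By \eqref{LES}, the
irreducible representation $I(\chi)$ occurs in $\Theta_i$. Hence
$H_i(H,\pi)\ne0$.
\end{proof}

\begin{proof}[Proof of (2)]
Scaling the form does not change the groups, so we may allow any $Q(e)\ne0$. For
$k=0$ take $V=0$ and the trivial representations.

Suppose that we have an example for $k-1$. It consists of spaces
$V_1\subset W_1=V_1\oplus Fe_1$ and representations $\pi_1$ of $\OO(W_1)$ and
$\sigma_1$ of $\OO(V_1)$. Let $V$ be the sum of $W_1$ and a hyperbolic plane, and
let $W=V\oplus Fe$ with $Q(e)=-Q(e_1)$. Then $W$ is the sum of $V_1$ and two
hyperbolic planes. Put
$$\pi=(\chi\circ{\det}_{\GL_2})\rtimes\sigma_1 .$$

The group $H$ has at most two orbits on the isotropic planes $Y\subset W$. On the
open orbit $Y\cap V$ is a line $\ell$, and the image of $Y$ in
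$\ell^\perp/\ell=W_1\oplus Fe$ is spanned by a vector $v+e$ with
$Q(v)=Q(e_1)$. So the open orbit contributes the subrepresentation
$$\chi'\rtimes\ind_{\OO(V_1)}^{\OO(W_1)}\sigma_1$$
of $\pi|_H$, for some $\chi'\in\chi\nu^{\Z/2}$. The closed orbit, if it exists,
contributes a representation induced from a character of $\GL_2$ with both
letters in $\chi\nu^{\Z/2}$.

Put $\sigma=\chi'\rtimes\pi_1$. It has only one letter in
$\chi^{\pm1}\nu^{\Z/2}$, so by Shapiro's lemma the closed orbit does not
contribute to $H_*(H,\pi\otimes\sigma)$. By \eqref{Shapiro} and Shapiro's lemma
again,
$$H_i(H,\pi\otimes\sigma)\cong
H_i(\OO(V_1),\pi_1\otimes\sigma_1)\oplus H_{i-1}(\OO(V_1),\pi_1\otimes\sigma_1).$$
This has dimension $\binom{k-1}{i}+\binom{k-1}{i-1}=\binom ki$.
\end{proof}

\begin{proof}[Proof of (3) and (4)]
An irreducible representation of $\SO(W)$ is a direct summand of the restriction
of an irreducible representation $\pi$ of $G$. We have
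$$H_*(\SO(V),\pi)=H_*(H,\pi)\oplus H_*(H,\pi\otimes\det).$$
So the bound in (3) follows from Theorem \textbf{A}. It is attained when $V$ is a
hyperbolic plane and $\pi$ is trivial.

For (4), take $\pi$ trivial, and let $\OO(V)$ be $\OO(3,\C)$ or the real group
$\OO(2,2)$. The continuous cohomology of $\OO(V)$ with trivial coefficients is
the cohomology of the compact dual symmetric space \cite{BW}. This space is
$\SO(3)$ in the first case, and the Grassmannian of planes in $\R^4$ in the
second. In both cases the complex cohomology has total dimension two.
\end{proof}

\begin{thebibliography}{AGRS}

\bibitem[APS]{APS} J. Adams, D. Prasad, G. Savin: {\it Euler--Poincar\'e
characteristic for the oscillator representation}, in: Representation theory,
number theory, and invariant theory, Progr. Math. \textbf{323} (2017).

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann:
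{\it Multiplicity one theorems}, Ann. of Math. \textbf{172} (2010), 1407--1434.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch, E. Sayag:
{\it $(O(V\oplus F),O(V))$ is a Gelfand pair for any quadratic space $V$ over a
local field $F$}, Math. Z. \textbf{261} (2009); arXiv:0711.1471.

\bibitem[AS]{AS} A. Aizenbud, E. Sayag: {\it Homological multiplicities in
representation theory of $p$-adic groups}, Math. Z. \textbf{294} (2020).

\bibitem[Aub]{Aub} A.-M. Aubert: {\it Dualit\'e dans le groupe de Grothendieck
de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe
r\'eductif $p$-adique}, Trans. Amer. Math. Soc. \textbf{347} (1995); erratum,
\textbf{348} (1996).

\bibitem[Bor]{Bor} A. Borel: {\it Admissible representations of a semi-simple
group over a local field with vectors fixed under an Iwahori subgroup}, Invent.
Math. \textbf{35} (1976).

\bibitem[BW]{BW} A. Borel, N. Wallach: {\it Continuous cohomology, discrete
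subgroups, and representations of reductive groups}, second edition, Amer. Math.
Soc. (2000).

\bibitem[Cha]{Cha} K. Y. Chan: {\it Ext-multiplicity theorem for standard
representations of $(\GL_{n+1},\GL_n)$}, arXiv:2104.11528.

\bibitem[CS]{CS} K. Y. Chan, G. Savin: {\it A vanishing Ext-branching theorem
for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. \textbf{170} (2021).

\bibitem[Che]{Che} R. Chen: {\it Ext-vanishing result for Gan--Gross--Prasad
model}, preprint (2023).

\bibitem[GG]{GG} W. T. Gan, R. Gomez: {\it A conjecture of
Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties}, in:
Symmetry: representation theory and its applications, Progr. Math. \textbf{257}
(2014).

\bibitem[Gel]{Gel} S. Gelbart: {\it Weil's representation and the spectrum of
the metaplectic group}, Lecture Notes in Math. \textbf{530}, Springer (1976).

\bibitem[Jan]{Jan} C. Jantzen: {\it Tempered representations for classical
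$p$-adic groups}, Manuscripta Math. \textbf{145} (2014).

\bibitem[Kud]{Kud} S. Kudla: {\it On the local theta-correspondence}, Invent.
Math. \textbf{83} (1986).

\bibitem[Lus]{Lus} G. Lusztig: {\it Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[Mez]{Mez} D. Mezer: {\it Multiplicity one theorems over positive
characteristic}, arXiv:2010.16112.

\bibitem[MT]{MT} C. M\oe glin, M. Tadi\'c: {\it Construction of discrete series
for classical $p$-adic groups}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger:
{\it Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math.
\textbf{1291}, Springer (1987).

\bibitem[NP]{NP} M. Nori, D. Prasad: {\it On a duality theorem of
Schneider--Stuhler}, J. Reine Angew. Math. \textbf{762} (2020).

\bibitem[OM]{OM} O. T. O'Meara: {\it Introduction to quadratic forms}, Springer
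(1963).

\bibitem[Orl]{Orl} S. Orlik: {\it On extensions of generalized Steinberg
representations}, J. Algebra \textbf{293} (2005).

\bibitem[Pra]{Pra} D. Prasad: {\it Ext-analogues of branching laws}, Proceedings
of the International Congress of Mathematicians, Rio de Janeiro (2018).

\bibitem[Pra2]{Pra2} D. Prasad: {\it Homological aspects of branching laws},
arXiv:2302.03492.

\bibitem[Rod]{Rod} F. Rodier: {\it D\'ecomposition de la s\'erie principale des
groupes r\'eductifs $p$-adiques}, in: Lecture Notes in Math. \textbf{880},
Springer (1981).

\bibitem[SS]{SS} P. Schneider, U. Stuhler: {\it Representation theory and
sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997).

\bibitem[Sil]{Sil} A. Silberger: {\it Special representations of reductive
$p$-adic groups are not integrable}, Ann. of Math. \textbf{111} (1980).

\bibitem[SZ]{SZ} B. Sun, C.-B. Zhu: {\it Multiplicity one theorems: the
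Archimedean case}, Ann. of Math. \textbf{175} (2012).

\bibitem[Tad]{Tad} M. Tadi\'c: {\it Structure arising from induction and Jacquet
modules of representations of classical $p$-adic groups}, J. Algebra
\textbf{177} (1995).

\bibitem[Yan]{Yan} C. Yang: {\it Ext-distinction for $p$-adic symmetric spaces},
arXiv:2312.10974.

\end{thebibliography}
\end{document}
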